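\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dR}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\HHom}{\mathbf{Hom}}
\newcommand{\EExt}{\mathbf{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{\bf Coefficients for Constructible Sheaves}
\author{Claude}
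\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nori proved that, with coefficients in a field, the constructible derived
category of a variety is the derived category of constructible sheaves, and he
asked which coefficients may be allowed. We prove this equivalence over every
commutative Noetherian ring and every Noetherian PI ring. For a large class of
coefficients it holds on all varieties as soon as it holds on a point. Higher
direct images are shown to be effaceable with no hypothesis on the coefficients.
The equivalence itself does need one: over an explicit skew field, it fails on
every variety of dimension at least two.
\end{abstract}

\section*{Introduction}

Nori's theorem \cite{N} says that the Ext groups of constructible sheaves of
vector spaces on a variety can be computed without leaving the category of
constructible sheaves. It is the counterpart, for ordinary sheaves, of
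Beilinson's theorem on perverse sheaves \cite{Be}. The theory of \cite{N} is set
up for an arbitrary ring $R$ and an arbitrary Abelian category $\N$ of stalks.
But the comparison of Ext groups, the effaceability of higher direct images and
the effaceability of sheaf-Ext (Theorems~3(b), 4 and~5 of \cite{N}) are proved
only for finite dimensional vector spaces over a field. Nori leaves open the
question of what they require of $R$ and $\N$. That question is the subject of
this paper.

We keep his conventions. Varieties are reduced separated schemes of finite type
over a fixed subfield $k$ of $\C$. The ring $R$ need not be commutative, and $\N$
is a full subcategory of left $R$-modules closed under isomorphisms, finite
direct sums, kernels and cokernels. We write $Sh(X)$ for the category of sheaves
of $R$-modules on $X(\C)$. A sheaf is \emph{weakly constructible} if it is
locally constant along a finite partition of $X$ into locally closed
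subvarieties, and \emph{constructible} if its stalks also lie in $\N$. The
constructible sheaves form an Abelian category $C(X)$.

An additive functor $T$ on an Abelian category is \emph{effaceable} if every
object $F$ admits a monomorphism $v:F\to G$ with $Tv=0$; we then say that $v$
\emph{kills} $TF$. A functor to Abelian groups is \emph{weakly effaceable} if
each element of each $TF$ is killed by some monomorphism.

Our first result removes all hypotheses from Theorem~4 of \cite{N}.

\begin{mainthm}\label{A}
Let $R$ and $\N$ be arbitrary. For every morphism $f:X\to Y$ and every $q>0$, the
functor $\dR^qf_*|C(X)$ is effaceable.
\end{mainthm}

The conclusion of Theorem~3(b) of \cite{N} is the following statement about Yoneda
Ext groups.
\begin{itemize}
\item[$(*_X)$] $\Ext^q_{C(X)}(F,G)\to\Ext^q_{Sh(X)}(F,G)$ is bijective for all
$F,G$ in $C(X)$ and all $q\geq0$.
\end{itemize}
By a standard criterion (\cite[3.1.16]{BBD}, \cite[Lemma~1.4]{Be}), $(*_X)$ holds
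if and only if $\Ext^q_{Sh(X)}(F,\cdot)|C(X)$ is weakly effaceable for all $F$ in
$C(X)$ and $q>0$. In that case $D^b(C(X))$ is equivalent to the category
$D^b_c(X)$ of bounded complexes with constructible cohomology.

When $X$ is a point, $(*_X)$ is a condition on $\N$ alone. The best one could hope
for is that this condition suffices for all $X$. We prove this when $(R,\N)$ is
\emph{tame}, by which we mean that one of the following holds.
\begin{enumerate}
\item[(T1)] $R$ is a left and right Noetherian ring satisfying a polynomial
identity (a \emph{Noetherian PI ring}), and $\N$ consists of finitely generated
modules and is closed under submodules.
\item[(T2)] $R$ is an algebra over a commutative ring $R_0$, and for each $N$ in
$\N$, every finitely generated $R_0$-subalgebra of $\End_R(N)$ is a finitely
generated $R_0$-module. In addition, either $R_0$ contains a field, or all
objects of $\N$ are Noetherian $R$-modules.
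\item[(T3)] $\N$ is the category of all $R$-modules.
\end{enumerate}
The condition on $\End_R(N)$ in (T2) holds whenever $N$ is finitely generated over
$R_0$, because finitely many endomorphisms then lift to matrices over a
Noetherian subring of $R_0$. It also holds when $R_0$ is a field and $\End_R(N)$
is finite dimensional.

\begin{mainthm}\label{B}
Let $(R,\N)$ be tame and let $P$ be a constructible sheaf on $X$. The following
are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Ext^q_R(P_x,\cdot)|\N$ is effaceable for all $q>0$ and all
$x\in X(\C)$;
\item[\rm(ii)] $\Ext^q_{Sh(X)}(P,\cdot)|C(X)$ is effaceable for all $q>0$;
\item[\rm(iii)] the sheaf-Ext functor $\EExt^q(P,\cdot)|C(X)$ is effaceable for
all $q>0$.
\end{enumerate}
Conditions {\rm(i)} and {\rm(ii)} remain equivalent if ``effaceable'' is replaced
by ``weakly effaceable''. In particular, for non-empty $X$, the statement
$(*_X)$ holds if and only if it holds for a point.
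\end{mainthm}

\begin{mainthm}\label{C}
In each of the following cases $(*_X)$ holds for every variety $X$, so that
$D^b(C(X))\to D^b_c(X)$ is an equivalence.
\begin{enumerate}
\item[\rm(a)] $R$ is commutative Noetherian, and $\N$ consists of finitely
generated modules and is closed under extensions. (The last condition is
necessary.)
\item[\rm(b)] $R$ is a Noetherian PI ring, and $\N$ is the category of finitely
generated modules.
\item[\rm(c)] $R$ is a commutative coherent ring containing a field, and $\N$ is
the category of finitely presented modules.
\item[\rm(d)] $R$ is any ring, and $\N$ is the category of all modules.
\end{enumerate}
In cases {\rm(a)}, {\rm(c)} and {\rm(d)}, every constructible $P$ satisfies
{\rm(ii)} and {\rm(iii)} of Theorem~\ref{B}.
\end{mainthm}

Some cases beyond fields were known. For commutative $R$, Theorem~3(a) of
\cite{N} gives (ii) when the stalks of $P$ are finitely generated projective.
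Barrett \cite{Ba} noted that this yields the equivalence over the ring of
integers of an $\ell$-adic field, and that the case of finite coefficients
follows from SGA4; he also extended the $\ell$-adic theorem to positive
characteristic. Tubach \cite{Tu} and Ruimy--Tubach \cite{RT} adapted Nori's
argument to Nori motives and mixed Hodge modules, with coefficients in $\Q$ and
$\Z$ respectively. Lunts and Schn\"urer \cite{LS} treat the different problem in
which the stratification is fixed. Barrett's argument resolves torsion local
systems by torsion-free ones, using the finiteness of their monodromy. We do not
know how to resolve a local system by projective ones over a general ring, and
our proof avoids doing so.

Tameness cannot simply be dropped, even when $\N$ is semisimple. Let $\sigma$ be
the automorphism of $K=\Q(a,b)$ with $\sigma(a)=2a$ and $\sigma(b)=3b$, and let $D$
be the skew field of fractions of the twisted Laurent polynomial ring
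$K[t^{\pm1};\sigma]$.

\begin{mainthm}\label{D}
Let $R=D$ and let $\N$ be the category of finite dimensional vector spaces. Then
$(*_X)$ holds if and only if $\dim X\leq1$. If $\dim X\geq2$, there is a
constructible $P$ such that $\Ext^2_{C(X)}(P,P)\to\Ext^2_{Sh(X)}(P,P)$ is not
surjective and $\EExt^2(P,\cdot)|C(X)$ is not effaceable.
\end{mainthm}

Thus Theorems~3 and~5 of \cite{N} fail for Noetherian rings in general, while
Theorem~4 of \cite{N} always holds. We do not have a criterion covering every
pair $(R,\N)$. In particular, we do not know whether ``containing a field'' can be
omitted from Theorem~\ref{C}(c).

Theorem~\ref{A} is proved in the first section, by descending induction on the
dimension of a support. The geometric input is Nori's construction on the affine
line. In the second section we apply Theorem~\ref{A} to an auxiliary ring of
triangular matrices; here it matters that $R$ and $\N$ were arbitrary. The third
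section proves Theorems~\ref{B} and~\ref{C} by Noetherian induction on the
coefficient ring. The plan of first treating local systems on small open sets,
and then the complement, goes back to \cite{Be}. The skew field is dealt with in
the last section.

\section{Higher direct images}

In this section $R$ and $\N$ are arbitrary. If $j:U\to X$ is an open immersion, we
put $F[U]=j_!j^*F$. We use two results of \cite{N}, both proved there for all $R$
and $\N$.
\begin{enumerate}
\item[(N1)] (\cite[Proposition~3.4]{N}) The functors $\dR^qf_*$ preserve
constructibility.
\item[(N2)] (\cite[Proposition~2.2]{N}) Let $\pi:\A^1_X\to X$ be the projection,
and let $V\subset\A^1_X$ be closed, finite and surjective over $X$. A
constructible sheaf on $\A^1_X$ that vanishes on $V$ and is locally constant off
$V$ embeds in a constructible $H'$ with $\dR^q\pi_*H'=0$ for all $q\geq0$.
\end{enumerate}

Subfunctors, quotients and extensions of effaceable functors are effaceable; for
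extensions, one composes two monomorphisms. So the abutment of a first quadrant
spectral sequence of functors is effaceable in degree $q$ if the $\rE_2$-terms of
total degree $q$ are. The same holds for weak effaceability. The next lemma is
\cite[Remark~3.8]{N}.

\begin{lem}\label{adj}
Let $\Phi$ be a functor between Abelian categories with an exact left adjoint
$\Psi$. For every monomorphism $u:\Phi F\to J$ there is a monomorphism $v:F\to G$
such that $\Phi v$ factors through $u$. Hence $T\circ\Phi$ is (weakly) effaceable
whenever $T$ is.
\end{lem}

\begin{proof}
Take for $v$ the push-out of $\Psi u$ along $\Psi\Phi F\to F$.
\end{proof}

By (N1), the lemma applies to constructible sheaves when $\Phi$ is $f_*$, or $j^*$
for an open immersion $j$, or $i^!$ for a closed immersion $i$. We first carry out
the proof of Theorem~1 of \cite{N} over the generic point of a base.

\begin{prop}\label{generic}
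Let $h:X\to W$ be a morphism of affine varieties with $W$ irreducible, and let $F$
be in $C(X)$. There are a monomorphism $F\to G$ in $C(X)$ and a dense open subset
of $W$ on which $\dR^qh_*F\to\dR^qh_*G$ vanishes for all $q>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{adj} we may shrink $W$ at will. Let $i:X\to\A^n_W$ be a closed
immersion over $W$. If $i_*F\to G'$ has the required property, then so does
$F\to i^*G'$, because $i_*F\to i_*i^*G'$ factors through $G'$. We may therefore
assume $X=\A^n_W$, and argue by induction on $n$, the case $n=0$ being trivial.

Choose a polynomial of positive degree, with coefficients in $\mathcal O(W)$, such
that $F$ is locally constant off its zero set $V$. After a linear change of
coordinates and a shrinking of $W$, it is monic in the last variable. Write
$h=h'\pi$, where $\pi:\A^n_W\to\A^{n-1}_W$ forgets that variable. Embed $F[X-V]$ in
$H'$ as in (N2), and let $F\to H$ be the push-out. Since $H/H'$ is supported on
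$V$, which is finite over $\A^{n-1}_W$, we have $\dR^q\pi_*H=0$ for $q>0$. Thus the
edge map $\dR^qh'_*(\pi_*H)\to\dR^qh_*H$ is an isomorphism. By induction and
Lemma~\ref{adj}, some monomorphism $H\to G$ kills its source on a dense open set,
for all $q>0$. The edge map is natural, so $F\to G$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{adj}, the assertion can be checked on the members of a finite open
cover of $Y$. So let $Y$ be affine.

We reduce to affine $X$ as in \cite[3.5, 3.6]{N}, by induction on the number of
affine open sets needed to cover $X$. Write $X=X'\cup X''$, where $X'$, $X''$ and
$U=X'\cap X''$ need fewer. By the Mayer--Vietoris sequence and Lemma~\ref{adj}, it
remains only to efface the cokernel of $f_*F\to(f|U)_*(F|U)$. If $j$ and $i$ are
the inclusions of $U$ and its complement, then $F$ embeds in
$j_*j^*F\oplus i_*i^*F$, and for this sheaf the cokernel is zero.

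Now let $X$ and $Y$ be affine. Put $m=2\dim X$, so that $\dR^qf_*$ vanishes on
$C(X)$ for $q>m$; we may assume $m>0$. Consider the following statement.
\begin{itemize}
\item[$(S_d)$] Every $F$ in $C(X)$ admits a monomorphism $F\to G$ in $C(X)$ such
that, for all $q>0$, the image of $\dR^qf_*F\to\dR^qf_*G$ is supported on a closed
subvariety of dimension at most $d$.
\end{itemize}
It is trivial for $d=\dim Y$, and $(S_{-1})$ is the theorem. We assume $(S_d)$,
with $d\geq0$, and prove $(S_{d-1})$.

Apply $(S_d)$ repeatedly to get monomorphisms $F=F_0\to F_1\to\cdots\to F_m$ and a
closed $Z\subset Y$ of dimension at most $d$ which supports the images of all the
maps $\dR^qf_*F_r\to\dR^qf_*F_{r+1}$, $q>0$. By Noether normalisation there is a
morphism $g:Y\to\A^d$ whose restriction to $Z$ is finite. Consider the Leray
spectral sequence
\[
\rE_2^{p,q}(F)=\dR^pg_*\dR^qf_*F\ \Rightarrow\ \dR^{p+q}(gf)_*F .
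\]
For $r<m$, the map $F_r\to F_{r+1}$ induces zero on $\rE_2^{p,q}$ when $p,q>0$,
since $\dR^pg_*$ vanishes on sheaves supported on $Z$. By
Proposition~\ref{generic} and Lemma~\ref{adj} there are two further monomorphisms
$F_m\to F_{m+1}\to F_{m+2}$ and a dense open $W\subset\A^d$ such that, on $W$, the
first kills $\rE_2^{p,0}(F_m)$ for $p>0$ and the second kills
$\dR^q(gf)_*F_{m+1}$ for $q>0$.

Fix $q$ with $0<q\leq m$. We follow $\rE_2^{0,q}$ over $W$, in the manner of
\cite[Theorem~3.11]{N}. For $2\leq r\leq q$ the differential on $\rE_r^{0,q}$ takes
values in $\rE_r^{r,q-r+1}$, which is killed by $F_{r-1}\to F_r$. So this map
carries $\rE_r^{0,q}$ into $\rE_{r+1}^{0,q}$, and $F_1\to F_m$ carries
$\rE_2^{0,q}$ into $\rE_{q+1}^{0,q}$. The last differential takes values in a
quotient of $\rE_2^{q+1,0}$, so $F_m\to F_{m+1}$ carries $\rE_{q+1}^{0,q}$ into
$\rE_\infty^{0,q}$. This is a quotient of $\dR^q(gf)_*F_{m+1}$, and is killed by
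the last map. Hence $g_*\dR^qf_*F_1\to g_*\dR^qf_*F_{m+2}$ is zero on $W$.

Let $I$ and $I'$ be the images of $\dR^qf_*F_0$ in $\dR^qf_*F_1$ and in
$\dR^qf_*F_{m+2}$. Both are supported on $Z$, so $g_*I\to g_*I'$ is surjective. As
$g_*$ is left exact, the previous paragraph shows that this map is zero on $W$.
Thus $g_*I'|W=0$. Since $g|Z$ is finite, $I'$ is supported on $Z-g^{-1}W$, whose
dimension is less than $d$. This proves $(S_{d-1})$.
\end{proof}

\begin{cor}\label{shriek}
For a closed immersion $i$ into $X$, the functors $\dR^qi^!|C(X)$ are effaceable
for all $q>0$.
\end{cor}

\begin{proof}
Let $j$ be the inclusion of the complement. For $q>1$ we have
$\dR^qi^!=i^*\dR^{q-1}j_*j^*$, and Theorem~\ref{A} applies. Finally $\dR^1i^!F$ is
the restriction of the cokernel of $F\to j_*j^*F$, so $\dR^1i^!$ vanishes on
$j_*j^*F\oplus i_*i^*F$.
\end{proof}

\section{Local systems with small monodromy}

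A weakly constructible sheaf $G$ is locally constant along a triangulation. So
every point $x$ has a fundamental system of open neighbourhoods $B$ with
$\dR\Gamma(B,G)=G_x$ (see \cite[Proposition~8.1.4]{KS}). For any locally constant
sheaf $L$ it follows that
\begin{equation}\label{stalk}
\EExt^q(L,G)_x=\Ext^q_R(L_x,G_x).
\end{equation}
In particular $\EExt^q(L,G)$ commutes with restriction to subvarieties. It is thus
a weakly constructible sheaf of Abelian groups, and is locally constant if $G$ is.

\begin{defn}
Let $\Gamma$ be a group. A quotient ring $A$ of $R[\Gamma]$ is \emph{small} if the
left $R$-modules $A\otimes_RN$ and $\Hom_R(A,N)$ lie in $\N$ for every $N$ in $\N$.
A locally constant sheaf on $X$ has \emph{small monodromy} if, on each connected
component of $X(\C)$, the action of the fundamental group $\Gamma$ on a stalk
factors through a small quotient of $R[\Gamma]$.
\end{defn}

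\begin{prop}\label{hom}
Let $R$ and $\N$ be arbitrary, and let $L$ be a locally constant sheaf on $X$ with
small monodromy. For every $f:X\to Y$ and $q>0$, the functor
$G\mapsto\dR^qf_*\HHom(L,G)$ is effaceable on $C(X)$.
\end{prop}

\begin{proof}
We may assume that $L$ is supported on one component of $X(\C)$. Let $M$ be its
stalk, a module over a small quotient $A$ of $R[\Gamma]$. Let $\mathcal A$ be the
locally constant sheaf on that component attached to the left $R[\Gamma]$-module
$A$, extended by zero. It is a sheaf of $(R,A)$-bimodules whose non-zero stalks
are isomorphic to $A$, and $L=\mathcal A\otimes_AM$. Put
\[
R^\sharp=\begin{pmatrix}A&M\\0&\Z\end{pmatrix}.
\]
An $R^\sharp$-module is a triple $(N,H,\mu)$, with $N$ an $A$-module, $H$ an
Abelian group, and $\mu:M\otimes_\Z H\to N$ an $A$-linear map. Let $\N^\sharp$
consist of the triples for which $N$, as an $R$-module, lies in $\N$. This
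subcategory is closed under finite direct sums, kernels and cokernels. Let
$C^\sharp(X)$ be the category of constructible sheaves for $(R^\sharp,\N^\sharp)$.

The functor $\Psi(N,H,\mu)=\mathcal A\otimes_AN$ from $C^\sharp(X)$ to $C(X)$ is
exact. We have $\HHom(L,G)=\HHom_A(M,\HHom(\mathcal A,G))$, so evaluation defines
a triple
\[
\Phi G=\bigl(\HHom(\mathcal A,G),\ \HHom(L,G),\ \mathrm{ev}\bigr).
\]
It lies in $C^\sharp(X)$, by \eqref{stalk} and the smallness of $A$. A morphism
$(N,H,\mu)\to\Phi G$ is determined by its first component, which may be any
$A$-linear map $N\to\HHom(\mathcal A,G)$. So $\Phi$ is right adjoint to $\Psi$.

By Theorem~\ref{A} for $(R^\sharp,\N^\sharp)$ and Lemma~\ref{adj}, the functor
$\dR^qf_*\circ\Phi$ is effaceable. As a sheaf of Abelian groups, $\HHom(L,G)$ is a
functorial direct summand of $\Phi G$.
\end{proof}

We now check that monodromy is always small for tame coefficients. We shall use
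Posner's theorem \cite[13.6.5]{MR}: inverting the non-zero central elements of a
prime PI ring gives a simple algebra of finite dimension over the fraction field
of the centre. Call a quotient ring of a group ring $S[\Gamma]$ \emph{finite} if
it is spanned over $S$ by finitely many elements of $\Gamma$. Since $\Gamma$
commutes with $S$, this notion is left-right symmetric.

\begin{lem}\label{finite}
Let $S$ be a Noetherian PI ring and $\Gamma$ a finitely generated group. The
action of $S[\Gamma]$ on a left or right module that is finitely generated over
$S$ factors through a finite quotient.
\end{lem}

\begin{proof}
By symmetry we treat a left module $N$. Call an ideal $I$ of $S[\Gamma]$ cofinite
if $S[\Gamma]/I$ is finite. Such an $I$ is finitely generated as a left ideal. To
see this, let $\gamma_1=1,\dots,\gamma_n$ span the quotient. For each $\delta$ in a
finite symmetric generating set of $\Gamma$, choose relations
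$\delta\gamma_i-\sum_js_{ij}\gamma_j$ in $I$. They generate a left ideal $I_0$ such
that $S[\Gamma]/I_0$ is spanned by the $\gamma_i$, so $I/I_0$ is a finitely
generated $S$-module. It follows that if $I'$ is also cofinite, then $I/I'I$ is
finitely generated over $S$. Hence products of cofinite ideals are cofinite.

Since $N$ is Noetherian, it now suffices to find, when $N\neq0$, a non-zero
submodule with cofinite annihilator. Let $\p$ be maximal among the annihilators of
non-zero $S$-submodules of $N$. It is a prime ideal, and $N_1=\{n:\p n=0\}$ is a
non-zero $S[\Gamma]$-submodule. By maximality, $N_1$ is torsion-free over the
centre of $S/\p$, and by Posner's theorem it has finite rank over that centre. Let
$n_1,\dots,n_r$ be a maximal independent subset. The action of $S[\Gamma]$ commutes
with the centre of $S/\p$, so an element killing all the $n_i$ kills $N_1$. Thus
$S[\Gamma]/\mathrm{ann}(N_1)$ embeds in $N_1^r$, and is finite.
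\end{proof}

\begin{lem}\label{small}
Let $(R,\N)$ be tame. Every action of a finitely generated group $\Gamma$ on an
object $N_0$ of $\N$ factors through a small quotient of $R[\Gamma]$.
\end{lem}

\begin{proof}
In case (T3), $R[\Gamma]$ itself is small. In the other cases we choose a ring $S$
mapping to $R$, which will be used again in Lemma~\ref{prolong}, such that
$S[\Gamma]$ acts on $N_0$ through a finite quotient $A_0$.

In case (T1) take $S=R$ and use Lemma~\ref{finite}. The bimodule $A_0$ is a quotient
of some $R^n$. So $A_0\otimes_RN$ is a quotient of $N^n$ and $\Hom_R(A_0,N)$ is a
submodule of $N^n$. Hence $A_0$ is small.

In case (T2), finitely many elements $\gamma_1=1,\dots,\gamma_n$ of $\Gamma$ span
the image of $R_0[\Gamma]$ in $\End_R(N_0)$. Expressing the $\delta\gamma_i$ in
terms of them, with $\delta$ as above, involves finitely many elements of $R_0$.
Choose $S\to R_0$ whose image contains these elements, where $S$ is a polynomial
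ring in finitely many variables over a field if $R_0$ contains one, and over $\Z$
otherwise. The image $A_0$ of $S[\Gamma]$ is then finite, hence finitely presented
as an $S$-module. So $A_0\otimes_SN$ and $\Hom_S(A_0,N)$ lie in $\N$, which says
that $A_0\otimes_SR$ is small.
\end{proof}

\section{Tor and Ext}

To \emph{shrink} a smooth variety $U$ is to replace it by a dense Zariski open
subset. This leaves the set of components of $U(\C)$ unchanged. It replaces the
fundamental group of each component by a group mapping onto it, base points being
moved along paths when necessary. Consider two properties of $(R,\N)$.
\begin{enumerate}
\item[(H1)] Every locally constant constructible sheaf has small monodromy.
\item[(H2)] Let $U$ be smooth and let $\Gamma$ be the fundamental group of a
component of $U(\C)$. Let $u:N_0\to N$ be a monomorphism in $\N$, and let $\Gamma$
act on $N_0$. After shrinking $U$, there are an object $N'$ of $\N$ with an action
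of $\Gamma$, and an $R$-linear $w:N\to N'$, such that $wu$ is injective and
$\Gamma$-equivariant.
\end{enumerate}
Tame pairs satisfy (H1) by Lemma~\ref{small}. We first show that the two properties
imply Theorem~\ref{B}, and then establish (H2).

For $f:X\to Y$, let $T_f^q(P,\cdot)$ be the $q$-th derived functor of
$f_*\HHom(P,\cdot)$ on $Sh(X)$. It is $\EExt^q(P,\cdot)$ when $f$ is the identity,
and $\Ext^q_{Sh(X)}(P,\cdot)$ when $Y$ is a point.

\begin{prop}\label{devissage}
Assume {\rm(H1)} and {\rm(H2)}, and let $P$ be in $C(X)$.
\begin{enumerate}
\item[\rm(a)] If $\Ext^q_R(P_x,\cdot)|\N$ is effaceable for all $x$ and all $q>0$,
then so is $T_f^q(P,\cdot)|C(X)$, for all $f$ and all $q>0$.
\item[\rm(b)] The same holds for weak effaceability, when $Y$ is a point.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\dim X$. Fix $q>0$ and $G$ in $C(X)$. Let $\Xi$ denote what is
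to be killed: all of $T_f^q(P,G)$ in (a), and a given element of it in (b). Choose
a smooth dense open $U$ on which $L=P|U$ and $G_0=G|U$ are locally constant. The
spectral sequence
\[
\rE_2^{p,r}=\dR^p(f|U)_*\EExt^r(L,\cdot)\ \Rightarrow\ T_{f|U}^{p+r}(L,\cdot)
\]
gives a filtration $\Fil^\bullet$ of $T^q_{f|U}(L,\cdot)$, which is respected by
shrinking $U$. We construct, shrinking $U$ as we go, monomorphisms
$G_0\to G_1\to\cdots\to G_q$ of locally constant objects of $C(U)$ such that the
image of $\Xi$ in $T^q_{f|U}(L,G_p)$ lies in $\Fil^p$.

Suppose that $G_p$ has been found, with $r=q-p>0$. Choose a point $x$ in each
component of $U(\C)$. In case (a), take monomorphisms $u:(G_p)_x\to N$ in $\N$ that
kill $\Ext^r_R(L_x,(G_p)_x)$. By (H2) we obtain $G_p\to G_{p+1}$ whose stalks
factor through these. By \eqref{stalk} it kills $\EExt^r(L,G_p)$, and so carries
$\Fil^p$ into $\Fil^{p+1}$.

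In case (b), the class of $\Xi$ in $\Fil^p/\Fil^{p+1}$ is represented by some
$\eta$ in $\rH^p(U,\EExt^r(L,G_p))$. As $U(\C)$ has the homotopy type of a finite
complex, $\eta$ comes from a locally constant subsheaf $\mathcal E$ generated, under
monodromy, by finitely many elements of the stalks at the points $x$. Choose the
maps $u$ so as to kill these elements, and apply (H2). The resulting map
$G_p\to G_{p+1}$ kills $\mathcal E$, hence $\eta$. So $\Xi$ lands in $\Fil^{p+1}$.

The last step $\Fil^q$ is a quotient of $\dR^q(f|U)_*\HHom(L,G_q)$. By (H1) and
Proposition~\ref{hom}, one more monomorphism in $C(U)$ kills it. By
Lemma~\ref{adj} there is then a monomorphism $G\to G'$ in $C(X)$ such that $\Xi$
maps to zero in $T^q_{f|U}(L,G'|U)=T^q_f(P[U],G')$. The image of $\Xi$ in
$T^q_f(P,G')$ therefore comes from $T_f^q(i_*i^*P,G')$, where $i$ is the inclusion
of $X-U$. Now consider
\[
\rE_2^{p,r}=T_{fi}^p(i^*P,\dR^ri^!(\cdot))\ \Rightarrow\ T_f^{p+r}(i_*i^*P,\cdot).
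\]
The terms with $r>0$ are effaceable by Corollary~\ref{shriek}. The term
$\rE_2^{q,0}$ is (weakly) effaceable by induction and Lemma~\ref{adj}. Hence so is
$T_f^q(i_*i^*P,\cdot)$, and a final monomorphism kills $\Xi$.
\end{proof}

\begin{defn}
For a left and right Noetherian ring $S$, let $C_S(X)$ be the category of
constructible sheaves of finitely generated \emph{right} $S$-modules. A functor on
$C_S(X)$ is \emph{coeffaceable} if every $F$ admits an epimorphism $F'\to F$ on
which the functor vanishes. A left $S$-module $M$ is \emph{good} if
$\Tor_1^S(\cdot,M)$ is coeffaceable on $C_S(X)$ for every $X$.
\end{defn}

Coeffaceable functors are closed under subfunctors, quotients and extensions. So
an extension of good modules is good.

\begin{lem}\label{prolong}
Assume {\rm(T1)} or {\rm(T2)}. Let $U$, $\Gamma$ and $N_0\subset N$ be as in
{\rm(H2)}, and choose $S$ and $A_0$ as in the proof of Lemma~\ref{small}. If
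$N/N_0$ is a good $S$-module, then the conclusion of {\rm(H2)} holds.
\end{lem}

\begin{proof}
The right $S[\Gamma]$-module $A_0$ defines a locally constant object $F$ of
$C_S(U)$, supported on the given component. Choose an epimorphism $F'\to F$ on
which $\Tor_1^S(\cdot,N/N_0)$ vanishes, and shrink $U$ until $F'$ is locally
constant. Regard $F'$ as a right $S[\Gamma]$-module. By Lemma~\ref{finite}, the
quotient $A'$ of $S[\Gamma]$ by its annihilator is finite. If $e\in F'$ lifts
$1\in A_0$, then $\alpha\mapsto e\alpha$ defines a map $A'\to F'$ whose composite
with $F'\to A_0$ is the natural projection. Hence
$\Tor_1^S(A',N/N_0)\to\Tor_1^S(A_0,N/N_0)$ is zero.

Consider the maps of $R[\Gamma]$-modules
\[
N_0\ \xleftarrow{\ \mu\ }\ A'\otimes_SN_0\ \xrightarrow{\ \iota\ }\ A'\otimes_SN ,
\]
where $\mu$ is the action and $\Gamma$ acts on the tensor products through $A'$.
All three modules lie in $\N$, as in Lemma~\ref{small}. The kernel of $\iota$ is
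the image of $\Tor_1^S(A',N/N_0)$. It therefore maps to zero in $A_0\otimes_SN_0$,
and is contained in $\ker\mu$. So $N_0$ embeds in the push-out $N'$ of $\mu$ and
$\iota$. Let $w(n)$ be the class of $1\otimes n$.
\end{proof}

\begin{prop}\label{good}
The left $S$-module $M$ is good in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $S$ is a Noetherian PI ring and $M$ is finitely generated;
\item[\rm(b)] $S$ is commutative Noetherian and $M$ is a Noetherian module over an
$S$-algebra $R$;
\item[\rm(c)] $S$ is a polynomial ring in $n$ variables over a field and $M$ is
arbitrary.
\end{enumerate}
\end{prop}

\begin{proof}
For an ideal $J$ of $S$, write $\bar S=S/J$ and $\bar F=F/FJ$. If $JM=0$, change
of rings gives a natural exact sequence
\begin{equation}\label{tor}
\Tor_1^S(F,\bar S)\otimes_{\bar S}M\to\Tor_1^S(F,M)\to\Tor_1^{\bar S}(\bar F,M)\to0 .
\end{equation}

(a) By Noetherian induction, we may assume the assertion for $\bar S$ and for its
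opposite ring, whenever $J\neq0$. Fix such a $J$. By Lemmas~\ref{small}
and~\ref{prolong}, finitely generated right $\bar S$-modules satisfy (H1) and (H2).
They also satisfy the hypothesis of Proposition~\ref{devissage}(b), since they
have free resolutions of finite type. So $\Ext^2(\bar F,\cdot)$, computed among all
sheaves of right $\bar S$-modules, is weakly effaceable on $C_{\bar S}(X)$.

\emph{The $S$-module $\bar S$ is good.} Given $F$ in $C_S(X)$, put
$T=\Tor_1^S(F,\bar S)$, an object of $C_{\bar S}(X)$. For a sheaf $G$ of right
$\bar S$-modules, the identity
$\dR\!\Hom_S(F,G)=\dR\!\Hom_{\bar S}(F\otimes^{\mathrm L}_S\bar S,G)$ yields a
natural exact sequence
\[
\Ext^1_S(F,G)\to\Hom_{\bar S}(T,G)\to\Ext^2_{\bar S}(\bar F,G).
\]
Up to sign, the first arrow sends an extension to its connecting homomorphism for
$\cdot\otimes_S\bar S$. Choose a monomorphism $v:T\to G$ in $C_{\bar S}(X)$ that
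kills the image of $\mathrm{id}_T$ in $\Ext^2_{\bar S}(\bar F,T)$. Then $v$ is the
connecting homomorphism of an extension $0\to G\to F'\to F\to0$. The sheaf $F'$
lies in $C_S(X)$, because an extension of locally constant sheaves on a manifold is
locally constant. Since $v$ is injective, $\Tor_1^S(F',\bar S)\to T$ is zero, as
claimed.

Now let $M$ be finitely generated and killed by $J$. The first term of \eqref{tor}
is coeffaceable, by what we have just shown. So is the third: take an epimorphism
onto $\bar F$ given by the induction hypothesis, and pull it back along
$F\to\bar F$. Hence every finitely generated module with non-zero annihilator is
good.

If $S$ is not prime, there are non-zero ideals with $J_1J_2=0$, and $M$ is an
extension of the good modules $M/J_2M$ and $J_2M$. If $S$ is prime, it suffices to
treat $M=S/I$ for a left ideal $I$. In the simple algebra given by Posner's
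theorem, the left ideal generated by $I$ has a complement; let $I'$ be its
intersection with $S$. Then $I\oplus I'$ contains a non-zero central element, so
$S/(I\oplus I')$ is good. Finally $\Tor_1^S(F,S/I)=\ker(F\otimes_SI\to F)$ is a
subfunctor of $\ker(F\otimes_S(I\oplus I')\to F)=\Tor_1^S(F,S/(I\oplus I'))$.

(b) We use Noetherian induction on the annihilator of $M$ in $S$. A non-zero
$R$-submodule whose annihilator $\p\subset S$ is as large as possible is
torsion-free over the domain $S/\p$. As $M$ is Noetherian, it has a finite
filtration with quotients of this kind. So we may assume that $M$ is torsion-free
over $\bar S=S/\p$. The first term of \eqref{tor} is coeffaceable by (a).

For the third, fix $F$. It has finitely many stalks up to isomorphism, and those
of $\bar F$ are generically free over $\bar S$. So some non-zero $s\in\bar S$ kills
$\Tor_1^{\bar S}(\bar F,M)$. As $s$ is injective on $M$, the map
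\[
\Tor_1^{\bar S}(\bar F,M)\to\Tor_1^{\bar S}(\bar F,M/sM)
\]
is injective. By induction there is an epimorphism $F'\to F$ on which
$\Tor_1^S(\cdot,M/sM)$ vanishes. By \eqref{tor} it induces zero on the right-hand
side above, and hence also on the left-hand side.

(c) We show by induction on $n$ that every $F$ in $C_S(X)$ admits an epimorphism
$F'\to F$ whose stalks all factor through free modules. This is trivial for $n=0$.
For each stalk choose an exact sequence $0\to K_x\to S^r\to F_x\to0$, with class
$\xi_x\in\Ext^1_S(F_x,K_x)$. These classes are torsion, and finitely many
suffice, so one non-constant $s\in S$ kills them all. Since $K_x$ is torsion-free,
$\xi_x$ is the boundary of a homomorphism $F_x\to K_x/sK_x$. It is therefore pulled
back from $F_x/sF_x$.

By Noether normalisation, $S/sS$ is finite over a polynomial subring $S_0\subset S$
in $n-1$ variables. Let $F_0\to F/sF$ be the epimorphism in $C_{S_0}(X)$ given by
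induction. The stalks of the epimorphism $F_0\otimes_{S_0}S\to F/sF$ factor through
free $S$-modules. Let $F'\to F$ be its pull-back along $F\to F/sF$. Then $\xi_x$
vanishes on $F'_x$, so $F'_x\to F_x$ lifts to $S^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
In cases (T1) and (T2), property (H2) follows from Lemma~\ref{prolong} and
Proposition~\ref{good}. In case (T3), form the push-out of Lemma~\ref{prolong} with
$S=R$ and $A'=R[\Gamma]$; the map $\iota$ is then injective. So
Proposition~\ref{devissage} shows that (i) implies (ii) and (iii), and that the weak
form of (i) implies the weak form of (ii).

Conversely, each stalk of $P$ is isomorphic to the stalk at a point $x$ algebraic
over $k$. The skyscraper functor $x_*:\N\to C(X)$ has an exact left adjoint.
Moreover $\Ext^q_{Sh(X)}(P,x_*N)$ and $\EExt^q(P,x_*N)_x$ both equal
$\Ext^q_R(P_x,N)$. The converse implications thus follow from Lemma~\ref{adj}. For
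the last assertion, note that every object of $\N$ is the stalk of a constant
sheaf, and apply the criterion recalled in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The pairs are tame: (a) and (c) satisfy (T2) with $R_0=R$, (b) satisfies (T1), and
(d) is (T3). So it suffices to treat a point. In cases (b), (c) and (d), every
object of $\N$ has a free resolution inside $\N$, and $(*)$ is clear.

In case (a), closure under extensions is necessary, as $q=1$ shows. Given this
closure, $\N$ is closed under submodules by a theorem of Takahashi \cite{Ta}. By
\cite{Ga} it then contains every finitely generated module whose support lies in
that of one of its objects. So the injective hull of any $N$ in $\N$ is a filtered
union of objects of $\N$. For finitely generated $M$, the functor
$\Ext^q_R(M,\cdot)$ commutes with this union, and is therefore weakly effaceable on
$\N$ for $q>0$.

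In cases (a) and (c), the $R$-module $\Ext^q_R(M,N)$ is finitely generated for $M$
and $N$ in $\N$, so one monomorphism kills all of it. In case (d), embed $N$ in an
injective module. Condition (i) of Theorem~\ref{B} thus holds in these three cases.
\end{proof}

\section{A skew field}

Let $K$, $\sigma$ and $D$ be as in the introduction, and put $O=K[t^{\pm1};\sigma]$,
so that $t\alpha=\sigma(\alpha)t$. The powers of $(2,3)$ are Zariski dense in the
plane, so the fixed field of $\sigma$ is $\Q$. We identify $D[\Z^2]$ with
$D[x^{\pm1},y^{\pm1}]$. Let $F$ be the $D[\Z^2]$-module $D$, on which $x$ and $y$
act as right multiplication by $a$ and $b$. Theorem~\ref{D} rests on the following
statement.

\begin{prop}\label{class}
There is an element $e\in F$ such that $e\notin(x-a)V+(y-b)V$ for every
$D[\Z^2]$-module $V\supset F$ of finite dimension over $D$.
\end{prop}

For the proof we introduce the rings
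\[
B=K\otimes_\Q\Q(x,y),\qquad
\Lambda=O\otimes_\Q\Q(x,y)=B[t^{\pm1};\sigma],\qquad
\Omega=D\otimes_\Q\Q(x,y).
\]
Here $B$ is a localisation of $K[x,y]$, so $B$ and $\Lambda$ are Noetherian. The
ideal $\m=(x-a,y-b)$ of $B$ is proper, because $a$ and $b$ are algebraically
independent. The ring $\Omega$ is the Ore localisation of $\Lambda$ at $O-\{0\}$.
The Ore localisation at $B-\{0\}$ is $\Lambda'=K(x,y)[t^{\pm1};\sigma]$, a left and
right principal ideal domain.

\begin{lem}\label{flat}
A $\Lambda$-module $M$ that is torsion over $O$ is flat over $B$. If $M\neq0$, then
$M\neq\m M$.
\end{lem}

\begin{proof}
First, a non-zero $\sigma$-stable ideal of $B$ is the unit ideal. Indeed, take a
non-zero element $\sum\alpha_i\otimes\beta_i$ of it with the fewest terms, scaled
so that $\alpha_1=1$. Applying $\sigma-1$ shows that all the $\alpha_i$ lie in $\Q$.
So the element lies in $\Q(x,y)$, and is a unit.

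A cyclic torsion $O$-module is finite dimensional over $K$. Hence a finitely
generated $\Lambda$-submodule $M_0$ of $M$ is finitely generated over $B$. Since $t$
acts bijectively and $\sigma$-semilinearly, the Fitting ideals of $M_0$ are
$\sigma$-stable. Each is therefore $0$ or $B$, and $M_0$ is projective of constant
rank. Being a filtered union of such modules, $M$ is flat. The same is true of
$M/M_0$, so $M_0/\m M_0$ embeds in $M/\m M$. This gives the last assertion.
\end{proof}

The next lemma is where two variables are needed.

\begin{lem}\label{span}
Let $V$ be an $\Omega$-module of finite dimension over $D$, and let $V_0$ be its
$B$-torsion submodule. Then the $\Lambda$-module $V/V_0$ is torsion over $O$.
\end{lem}

\begin{proof}
The dual $V^*=\Hom_D(V,D)$ is a right $\Omega$-module. It is resolved by the Koszul
complex of the operators $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ on
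$V^*\otimes_D\Omega$; this is the usual resolution over $D[x,y]$, localised.
Applying $\Hom_\Omega(\cdot,\Omega)$ gives the analogous complex for $V$. Hence
$\Ext^2_\Omega(V^*,\Omega)\cong V$.

Let $N$ be the $\Lambda$-submodule of $V^*$ generated by a basis, so that
$N\otimes_\Lambda\Omega=V^*$. Put $M=\Ext^2_\Lambda(N,\Lambda)$. Ext commutes with
the two localisations, and so
\[
\Omega\otimes_\Lambda M\cong V,\qquad
\Lambda'\otimes_\Lambda M=\Ext^2_{\Lambda'}(N\otimes_\Lambda\Lambda',\Lambda')=0 .
\]
By the second formula $M$ is torsion over $B$, so its image in $V$ lies in $V_0$.
By the first, the quotient of $V$ by this image is torsion over $O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
The module $F$ is an $\Omega$-module, and $O\subset F$ is a $\Lambda$-submodule. It
is torsion over $B$, since $x-2^na$ kills $Kt^n$. The quotient $F/O$ is non-zero
and torsion over $O$. By Lemma~\ref{flat} it is flat over $B$, so that $F_0=O$, and
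we may choose $e\in F$ whose class does not lie in $\m(F/F_0)$.

Let $V\supset F$ be given. Its $\Q[x,y]$-torsion is a submodule meeting $F$ in zero,
and we may divide by it. Non-zero elements of $\Q[x,y]$ then act injectively on
$V$, hence bijectively, so $V$ is an $\Omega$-module. The map $F/F_0\to V/V_0$ is
injective. Its cokernel is torsion over $O$ by Lemma~\ref{span}, and so is flat over
$B$ by Lemma~\ref{flat}. The map therefore remains injective modulo $\m$, and
$e\notin\m V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
View $D[\Z^2]$-modules as local systems on $(\C^*)^2$, or on a real torus $\Theta$
in it of the form $|x|=\varepsilon$, $|y|=\delta$. On either space,
\[
\Ext^2(F,V)=\rH^2(\Z^2,\Hom_D(F,V))=V/\bigl((x-a)V+(y-b)V\bigr),
\]
naturally in $V$. By Proposition~\ref{class}, the class $\xi\in\Ext^2(F,F)$ of $e$
is not killed by any embedding of $F$ in a local system of finite rank on $\Theta$.

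Suppose $\dim X\geq2$. Choose a smooth locally closed surface $Z\subset X$ and a
point $z\in Z(\C)$ algebraic over $k$. After shrinking $Z$ around $z$, there are
regular functions $x,y$ on $Z$ that are local coordinates centred at $z$. Pull $F$
and $\xi$ back to the open subset $xy\neq0$ of $Z$, and extend by zero to $X$. We
obtain a constructible sheaf $P$ and a class $\xi_X\in\Ext^2_{Sh(X)}(P,P)$.

Let $P\to G$ be any monomorphism in $C(X)$. Near $z$, the sheaf $G|Z$ is locally
constant off the zero set of a non-zero holomorphic function
$y^m(\phi_0(x)+y\phi_1(x,y))$, with $\phi_0\neq0$. For all small $\varepsilon$, and
all $\delta$ small enough in terms of $\varepsilon$, the torus $\Theta$ in these
coordinates avoids that set. On $\Theta$, the map $P\to G$ is then an embedding of
$F$ in a local system of finite rank. So the image of $\xi_X$ in
$\Ext^2_{Sh(X)}(P,G)$ has non-zero restriction to $\Theta$.

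A Yoneda class coming from $C(X)$ is killed by some monomorphism in $C(X)$, so
$\xi_X$ is not such a class. Since $\Theta$ can be taken in any neighbourhood of
$z$, the germ of $\xi_X$ in $\EExt^2(P,P)_z$ is not killed by any monomorphism
either.

Finally, suppose $\dim X\leq1$, and let $P$ and $G$ be constructible. Classes in
$\Ext^1_{Sh(X)}(P,G)$ can be killed, because $C(X)$ is closed under extensions. Let
$q\geq2$. Choose a smooth dense affine open $U$ on which $P$ and $G$ are locally
constant, and let $i$ be the inclusion of its finite complement. Then
$\Ext^q_{Sh(X)}(P[U],G)=\rH^q(U,\HHom(P,G))=0$. So $\Ext^q_{Sh(X)}(P,G)$ is a
quotient of $\Ext^q_{Sh(X)}(i_*i^*P,G)=\Hom(i^*P,\dR^qi^!G)$, and this can be killed
by Corollary~\ref{shriek}. Thus $(*_X)$ holds.
\end{proof}

\end{document}
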